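\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title[Exact dynamics and entanglement lifetime of an interacting qubit pair]
{Exact dynamics and entanglement lifetime of an interacting qubit pair coupled to two independent bosonic baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two interacting spins with rotating-wave coupling to separate zero-temperature baths are treated without the Born approximation, for arbitrary spectral densities and initial states. For bath correlations decaying as $t^{-\alpha}$, and at every coupling below the bound-state threshold, the concurrence of almost every initial state either decays as $t^{-2\alpha}$ or vanishes after a finite time. An explicit determinant decides which. Memory can also shorten the life of entanglement. There are states whose concurrence revives forever in the Born and Markov approximations, but whose exact lifetime is finite. For Ohmic baths it is asymptotic to $12\gamma^{-1}\ln(1/\lambda)$, where $\gamma$ is the decay rate and $\lambda\to0$ the coupling constant.
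\end{abstract}

\maketitle

\section{Introduction}

Exchange-coupled spins $\frac12$ describe quantum dots, superconducting circuits and many other candidates for quantum hardware, and they are a standard setting for the study of entanglement \cite{amico}. The interaction creates entanglement, while the surroundings of each spin remove it.

It is therefore natural to ask how long the entanglement lasts. Unlike a population, it can disappear completely in a finite time \cite{YE}. At zero temperature the question is delicate. The spins approach a state on the boundary of the separable set, so an arbitrarily small error in the density matrix can change the answer. This limitation of second-order master equations was pointed out, for atoms in a common field, in \cite{fleming}. At positive temperature, disentanglement times have been estimated by resonance theory \cite{merkli}.

We consider two interacting spins, each with its own bosonic bath. Markovian treatments are given in \cite{quiroga,SPB,scala}. Sinayskiy, Ferraro, Napoli, Messina and Petruccione \cite{source} solved the second-order time-convolutionless equation for identical, weakly interacting spins at zero temperature. From two initial states they concluded that memory prolongs or enhances the concurrence.

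Several results go beyond second order. For non-interacting spins the exact map factorizes \cite{bellomo}, and a spin--bath bound state preserves entanglement \cite{tong}. A related interacting model has been treated numerically \cite{wu}. Shi \emph{et al} \cite{shi} obtained the two-excitation Green function of several emitters by regarding them as hard-core bosons, and we borrow this idea. Levy-Yeyati \emph{et al} \cite{levy} recently found the exact propagator and the outgoing state of a doubly excited ladder emitter for a general spectral density. An outgoing state does not, however, settle whether entanglement dies. That depends on the ratios of matrix elements which all tend to zero. Their decay is expected to be algebraic, as for survival probabilities of one or several particles \cite{khalfin,delcampo}.

Here we compute the leading algebraic term of the whole two-spin density matrix, to all orders in the coupling. This gives a criterion for the final death of entanglement, its closed form at weak coupling, and the asymptotic value of the lifetime. For baths of Ohmic type, the conclusion of \cite{source} is confirmed at late times for the two states studied there, and it is reversed for others.

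Section 2 defines the model. Section 3 contains the exact solution. In Section 4 we state the results on entanglement and compare them with the Born and Markov approximations. Section 5 concludes, and the asymptotic estimates are proved in the Appendix.

\section{The model}

With $\hbar=1$, the Hamiltonian is
\begin{eqnarray}
H&=&\sum_{j=1}^2\epsilon_j\sigma_j^+\sigma_j^-+K(\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+)\nonumber\\
&&+\sum_{j=1}^2\int d\omega\left[\omega\,b_j^\dagger(\omega)b_j(\omega)+\sqrt{J_j(\omega)}\left(\sigma_j^+b_j(\omega)+\mathrm{h.c.}\right)\right].
\end{eqnarray}
This is the model of \cite{source}, except that the two spins and the two baths may differ. The baths start in the vacuum and the spins in an arbitrary state $\rho$.

We assume either that both $J_j$ are integrable on the real line, or that both vanish for $\omega<0$ and satisfy $\int J_j\,d\omega/(1+\omega)<\infty$. The first case includes the Lorentzian and the second the Ohmic density with Lorentz--Drude cut-off. The number of excitations is conserved, and in the second case $H$ is defined in each sector by its quadratic form.

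For functions of $t\ge0$ we write $\hat F(z)=\int_0^\infty e^{izt}F(t)dt$, and $*$ denotes convolution. The correlation functions and self-energies are
\begin{equation}
\kappa_j(t)=\int J_j(\omega)e^{-i\omega t}d\omega,\qquad
\Sigma_j(z)=\int\frac{J_j(\omega)}{z-\omega}d\omega=-i\hat\kappa_j(z),
\end{equation}
for $\mathrm{Im}\,z>0$. Real arguments denote limits from above. We collect these functions in diagonal matrices $\kappa$ and $\Sigma$.

Let $h$ be the restriction of $H$ to one excitation, and let $e_1=|10\rangle|\mathrm{vac}\rangle$, $e_2=|01\rangle|\mathrm{vac}\rangle$. Put $\phi_l(t)=e^{-iht}e_l$ and $U_{jl}(t)=\langle e_j|\phi_l(t)\rangle$. Elimination of the bath amplitudes gives the familiar relations
\begin{equation}\label{U}
\fl \dot U=-ih_SU-\kappa*U,\qquad \hat U(z)=i[z-h_S-\Sigma(z)]^{-1},\qquad
h_S=\left(\begin{array}{cc}\epsilon_1&K\\K&\epsilon_2\end{array}\right).
\end{equation}
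The matrix $U$ is symmetric, with $U(0)=1$ and $U(-t)=U(t)^\dagger$. It is continuously differentiable because $e_1$ and $e_2$ lie in the form domain of $h$.

\section{Exact solution of the reduced dynamics}

It remains to find $\Psi(t)=e^{-iHt}|11\rangle|\mathrm{vac}\rangle$. As in \cite{shi}, we identify the two-excitation sector with the symmetric two-particle vectors orthogonal to $e_1\otimes e_1$ and $e_2\otimes e_2$. On this subspace $H$ is the compression of $H_0=h\otimes1+1\otimes h$. Hence
\begin{equation}
i\dot\Psi=H_0\Psi-\sum_j\langle e_j\otimes e_j|H_0\Psi\rangle\,e_j\otimes e_j ,
\end{equation}
in the sense of forms when $J_j$ is not integrable. The coefficients in the sum are continuous in time. Duhamel's formula then gives
\begin{equation}\label{Psi}
\Psi(t)=\frac1{\sqrt2}\sum_{j,l}\int_0^tdt'\,N_{jl}(t')\,\phi_j(t-t')\otimes\phi_l(t-t'),
\end{equation}
where $N=\sigma_x\delta+\mathrm{diag}(f_1,f_2)$ and the $f_j$ are continuous. The Dirac mass $\delta$ at the origin is always counted fully.

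Let $a(t)$ be the amplitude of $|11\rangle|\mathrm{vac}\rangle$ in $\Psi(t)$. Projection of (\ref{Psi}) on $e_j\otimes e_l$ yields
\begin{equation}\label{constraint}
\int_0^tdt'\,U(t-t')N(t')U(t-t')=a(t)\sigma_x .
\end{equation}
The diagonal entries determine the vector $f$:
\begin{equation}\label{f}
W*f=-v,\qquad W_{jl}=U_{jl}^2,\qquad v_j=2U_{j1}U_{j2}.
\end{equation}
Indeed, differentiation gives the Volterra equation $f+\dot W*f=-\dot v$. It has a unique solution, and its iteration series converges on every bounded interval. Equivalently, $\hat f=-\hat W^{-1}\hat v$. The off-diagonal entry of (\ref{constraint}) then gives $a$.

To trace out the baths we use the one-excitation vectors
\begin{equation}
\chi_j(t)=\sigma_j^-\Psi(t)=\sum_l\int_0^tdt'\,[U(t-t')N(t')]_{jl}\,\phi_l(t-t').
\end{equation}
By unitarity, the matrices $m_{jl}=\langle\phi_l|\chi_j\rangle$ and $n_{jl}=\langle\chi_l|\chi_j\rangle$ are
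\begin{eqnarray}
\fl m(t)=\int_0^tdt'\,U(t-t')N(t')U(-t'),\label{m}\\
\fl n(t)=\int_0^tdt'\int_0^tdt''\,U(t-t')N(t')U(t''-t')N(t'')^\dagger U(t-t'')^\dagger .\label{n}
\end{eqnarray}
Label $|00\rangle,|10\rangle,|01\rangle,|11\rangle$ by $0,1,2,3$, and take a pure initial state with amplitudes $c_0,\dots,c_3$. Let $Q$ remove the components along $e_1$ and $e_2$. At time $t$, the bath vectors multiplying the states $3$, $j=1,2$ and $0$ are
\[
\fl c_3a|\mathrm{vac}\rangle,\qquad \sum_lU_{jl}c_l|\mathrm{vac}\rangle+c_3Q\chi_j,\qquad
c_0|\mathrm{vac}\rangle+\sum_lc_lQ\phi_l+(\mbox{two bosons}).
\]
Their scalar products follow from (\ref{m}), (\ref{n}) and $(1-Q)\chi_j=a\sigma_xe_j$. Introduce the block $\varrho=(\rho_{jl})_{j,l=1,2}$ and the columns $x=(\rho_{j0})$, $y=(\rho_{j3})$. By linearity we obtain the following.

\medskip\noindent\textbf{Result 1.} \emph{For all couplings and all initial states,}
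\begin{eqnarray}
\rho_{33}(t)=|a|^2\rho_{33},\qquad \rho_{30}(t)=a\rho_{30},\qquad y(t)=\bar a\,Uy,\nonumber\\
x(t)=Ux+(m-a\sigma_x\bar U)\bar y,\label{solution}\\
\varrho(t)=U\varrho U^\dagger+\rho_{33}\,(n-|a|^2).\nonumber
\end{eqnarray}
Here a bar is complex conjugation, elements of $\rho$ without an argument are initial values, and $\rho_{00}(t)$ is fixed by the trace.

For $K=0$ we have $f=0$, and (\ref{solution}) reduces to the product map of \cite{bellomo}.

\section{Entanglement dynamics}

From now on $K\neq0$, and the $J_j$ are continuous, positive for $\omega>0$ and zero otherwise. We assume that $\kappa$ is integrable and that, for some $\alpha>1$, the function $t^\alpha\kappa(t)$ is bounded and tends to a matrix $\ell\ne0$. For example,
\begin{equation}\label{ohmic}
J(\omega)\propto\omega^se^{-\omega/\omega_c},\qquad \kappa(t)\propto(\omega_c^{-1}+it)^{-1-s},\qquad s>0,
\end{equation}
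has $\alpha=1+s$. The Lorentz--Drude density has $\alpha=2$, by two integrations by parts, and the singularity of its correlation function at $t=0$ is only logarithmic.

Put $\Delta_j=\int J_j\,d\omega/\omega=-\Sigma_j(0)$ and $h_R=h_S-\mathrm{diag}(\Delta_1,\Delta_2)$. Our only restriction on the couplings is that $h_R$ be positive definite:
\begin{equation}\label{threshold}
\epsilon_j>\Delta_j,\qquad K^2<(\epsilon_1-\Delta_1)(\epsilon_2-\Delta_2).
\end{equation}
The Appendix shows that $U$ and $f$ are then integrable, and that $U(t)=\int_0^\infty e^{-i\omega t}p(\omega)d\omega$ with $p=\hat U\,\mathrm{diag}(J_1,J_2)\,\hat U^\dagger$. It also shows that, as $t\to\infty$,
\begin{equation}\label{tails}
t^\alpha U\to T,\quad t^{2\alpha}a\to A,\quad t^\alpha m\to T\mathcal M,\quad t^{2\alpha}n\to T\mathcal NT^\dagger ,
\end{equation}
where
\begin{eqnarray}
T=h_R^{-1}\ell\,h_R^{-1},\qquad A=\frac12\mathrm{tr}\,[\hat N(0)T\hat N(0)T],\nonumber\\
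\mathcal M=\int_0^\infty\hat Np\,d\omega,\qquad \mathcal N=\int_0^\infty\hat Np\hat N^\dagger d\omega .\label{coefficients}
\end{eqnarray}

Every state therefore relaxes to $|00\rangle$. To resolve the approach, apply the filter $\Lambda=|0\rangle\langle0|+t^\alpha|1\rangle\langle1|$ to each spin. By (\ref{solution}) and (\ref{tails}), the filtered matrix converges to a positive semidefinite matrix $R$ with blocks
\begin{eqnarray}
R_{00}=1,\qquad R_{33}=|A|^2\rho_{33},\qquad R_{30}=A\rho_{30},\qquad y_R=\bar A\,Ty,\nonumber\\
x_R=T(x+\mathcal M\bar y),\qquad \varrho_R=T(\varrho+\rho_{33}\mathcal N)T^\dagger .\label{R}
\end{eqnarray}
The concurrence $C$ \cite{wootters}, extended homogeneously to unnormalized states, is continuous. The filter $\Lambda\otimes\Lambda$ multiplies it by $|\det\Lambda|^2$ \cite{VDD}. Moreover, a two-qubit state is entangled if and only if its partial transpose has negative determinant \cite{ADH}. Writing $\Pi(\rho)=\det R^{\Gamma}$, with $\Gamma$ the partial transposition, we arrive at the main statement.

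\medskip\noindent\textbf{Result 2.} \emph{Under (\ref{threshold}), every initial state satisfies
\begin{equation}
\lim_{t\to\infty}t^{2\alpha}C(t)=C(R).
\end{equation}
If $\Pi(\rho)<0$, the limit is positive and the spins are entangled at all sufficiently late times. If $\Pi(\rho)>0$, then $C(t)=0$ at all sufficiently late times. The remaining states form a set of measure zero.}

\medskip
To see the last point, note that $\Pi$ is a polynomial. On a pure one-excitation state $c=(c_1,c_2)$ it equals $-|(Tc)_1(Tc)_2|^4$. All entries of $h_R^{-1}$ are non-zero, so $T$ has no zero row and $\Pi$ does not vanish identically.

Apart from its boundary, condition (\ref{threshold}) cannot be relaxed. If $h_R$ has a negative eigenvalue, then $h_S+\Sigma(E)-E$ is singular at some $E<0$. Both components of its null vector are non-zero because $K\ne0$. The spectral measure of $U$ is still absolutely continuous on $(0,\infty)$ and consists of finitely many atoms elsewhere. Thus $U_{11}$ and $U_{21}$ approach non-zero trigonometric polynomials. The concurrence $2|U_{11}U_{21}|$ generated from $|10\rangle$ does not tend to zero, which is the trapping mechanism of \cite{tong}.

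We now take identical spins and baths, $\epsilon_j=\epsilon>0$ and $J_j=\lambda^2J$, and put $\epsilon_\pm=\epsilon\pm K$. The states considered in \cite{source} are the singlet and $|10\rangle$. Both have $\Pi<0$, since $T$ is now proportional to $h_R^{-2}$. Their exact concurrence decays algebraically, and so it eventually exceeds any exponentially decaying Markovian prediction.

For a general state the criterion becomes elementary as $\lambda\to0$. We distinguish two regimes:
\begin{itemize}
\item[(a)] $K$ is fixed, $0<K<\epsilon$, and we set $k=K/\epsilon$;
\item[(b)] $K=\lambda^2K_0$ with $K_0>0$ fixed, as in \cite{source}, and we set $k=0$.
\end{itemize}
Define
\begin{equation}
r=\frac{J(2\epsilon)}{J(\epsilon_+)+J(\epsilon_-)},\qquad T_0=\frac{1+k^2-2k\sigma_x}{1-k^2}.
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{In both regimes, after a further time-independent local filter, $R$ converges as $\lambda\to0$ to the matrix $R^0$ given by (\ref{R}) with the replacements}
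\begin{equation}\label{weak}
\fl T\to T_0,\qquad A\to1+k^2,\qquad T\mathcal M\to\sigma_x,\qquad T\mathcal NT^\dagger\to1+\frac{4rk^2}{1-k^2}T_0 .
\end{equation}

The proof is in the Appendix. Whenever $\det(R^0)^\Gamma\neq0$, its sign decides the fate of the entanglement for all small $\lambda$. The criterion involves $J(2\epsilon)$, although $2\epsilon$ is not the frequency of any one-boson transition of the pair. This term describes the decay of $|11\rangle$ into one boson of nearly zero frequency and one that carries all the energy.

As an example, consider the separable states
\begin{equation}
\rho_q=(1-q)|10\rangle\langle10|+q|11\rangle\langle11|,\qquad 0<q\le1 .
\end{equation}
Along their evolution $x$, $y$ and $\rho_{30}$ vanish, so that
\begin{equation}\label{CX}
C(t)=2\max\left\{0,\,|\rho_{12}(t)|-\sqrt{\rho_{00}(t)\rho_{33}(t)}\right\}.
\end{equation}
By (\ref{weak}), for small $\lambda$ the spins are entangled at all late times if
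\begin{equation}\label{criterion}
2k\left[(1-q)(1+k^2)+4qrk^2\right]>\sqrt q\,(1+k^2)(1-k^2)^2 .
\end{equation}
They are separable at all late times if the opposite strict inequality holds.

Let us compare this with the master equations. The Born solution of \cite{source} gives
\begin{equation}\label{born}
C_B(t)=e^{-G_B(t)}\max\left\{0,\,(1-q)|\sin2Kt|-2\sqrt{q\rho_{00}(t)}\right\},
\end{equation}
where $G_B$ is the integrated decay rate. Its Markovian limit has the same form. For $q<3-2\sqrt2$ we have $1-q>2\sqrt q$, so both predict infinitely many revivals.

The secular Markovian equation has the rates $\gamma_\pm=2\pi\lambda^2J(\epsilon_\pm)$. It gives $\rho_{33}(t)=qe^{-(\gamma_++\gamma_-)t}$, and the states $|\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$ have populations $e^{-\gamma_\pm t}[(1+q)/2-qe^{-\gamma_\mp t}]$. Their difference is $2\,\mathrm{Re}\,\rho_{12}(t)$. If $\gamma_+\ne\gamma_-$, this equation thus predicts entanglement at all late times for every $q$.

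Now take $k=q=1/10$ and either of the two Ohmic densities above, with $\gamma_+\neq\gamma_-$. Since $J(\omega)/\omega$ decreases, $r\le1$. The left side of (\ref{criterion}) is below $0.19$ and the right side is above $0.31$. The exact entanglement dies permanently at every sufficiently weak coupling, contrary to all three approximations.

The opposite discrepancy also occurs. Equation (\ref{born}) never produces entanglement from $|11\rangle$. For $q=1$ and $k=1/2$, however, (\ref{criterion}) reads $r>45/64$, which holds for an Ohmic bath with a large cut-off.

In regime (b), for which (\ref{born}) was derived, the limit is simply
\begin{equation}\label{R0}
R^0=\rho+\sigma_1^-\rho\sigma_1^++\sigma_2^-\rho\sigma_2^++\sigma_1^-\sigma_2^-\rho\,\sigma_1^+\sigma_2^+ .
\end{equation}
The matrix $(R^0)^\Gamma$ is the same expression with $\rho^\Gamma$ in place of $\rho$. Suppose that $\rho$ is separable and $\rho_{33}>0$. All four terms are then positive semidefinite, and a null vector of the sum is a null vector of each. The last term forces its component $0$ to vanish. The middle terms then remove the components $1$ and $2$, and the first removes the component $3$. Hence $\det(R^0)^\Gamma>0$, and any entanglement created from such a state has a finite lifetime
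\[
t_d=\inf\{t\ge0:\ C(t')=0\mbox{ for all }t'\ge t\}.
\]
Estimates uniform in $\lambda$, given in the Appendix, determine its size.

\medskip\noindent\textbf{Result 4.} \emph{Consider regime (b) with the density (\ref{ohmic}), and let
\begin{equation}\label{lifetime}
t_*=\frac{4(2+s)}{\gamma}\ln\frac1\lambda,\qquad \gamma=2\pi\lambda^2J(\epsilon).
\end{equation}
Every initial state with $\det(R^0)^\Gamma>0$ satisfies $\limsup_{\lambda\to0}t_d/t_*\le1$. This includes every separable state with $\rho_{33}>0$. The bound is attained: for $\rho_q$ with $0<q<3-2\sqrt2$,}
\begin{equation}
\lim_{\lambda\to0}t_d/t_*=1 .
\end{equation}

The time $t_*$ is the familiar logarithmic crossover from exponential to algebraic decay \cite{knight}. Before it, the excitation oscillates between the spins and the concurrence keeps reviving. After it, the amplitudes are dominated by the edge of the spectrum and no longer oscillate.

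\section{Conclusions}

We have solved the zero-temperature dynamics of two interacting spins in independent baths for all initial states, with no expansion in either coupling. For the baths of Section 4 and below the bound-state threshold, almost every state is eventually always entangled or eventually always separable. Endless alternation of death and revival, as found in the Born approximation, is confined to a set of measure zero. Memory replaces the exponential tail of the concurrence by a power law for some states, and by the finite lifetime (\ref{lifetime}) for others.

At weak coupling the concurrence near $t_*$ is already very small, so these results concern the presence of entanglement rather than a large amount of it. They rely on the rotating-wave coupling and on zero temperature. The boundary of (\ref{threshold}) and the states with $\Pi=0$ would need a finer analysis.

\section*{Appendix}
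\appendix
\setcounter{section}{1}

\subsection*{Proof of the limits (\ref{tails})}

Let $\mathcal A_\alpha$ be the space of integrable matrix functions on $(0,\infty)$ for which $t^\alpha F(t)$ is bounded and has a limit $L_\alpha F$ at infinity. It is complete in the norm $\|F\|_1+[F]$, where $[F]=\sup_tt^\alpha\|F(t)\|$. Splitting a convolution at $t/2$ and using dominated convergence shows that $\mathcal A_\alpha$ is an algebra, with
\begin{equation}\label{leibniz}
L_\alpha(F_1*F_2)=(L_\alpha F_1)\hat F_2(0)+\hat F_1(0)L_\alpha F_2 .
\end{equation}

We need an inversion property of the type established in \cite{CNW}. \emph{If $F\in\mathcal A_\alpha$ and $1+\hat F(z)$ is invertible for $\mathrm{Im}\,z\ge0$, then $\delta+F$ has a convolution inverse in $\delta+\mathcal A_\alpha$.} By the Paley--Wiener theorem \cite{GLS}, an inverse exists in $\delta+L^1$. Approximate its $L^1$ part by a bounded function $F_0$ of compact support. Then $(\delta+F)*(\delta+F_0)=\delta-E$, with $E\in\mathcal A_\alpha$ and $\|E\|_1<1$. In a $j$-fold convolution one argument is at least $t/j$, so $[E^{*j}]\le j^{1+\alpha}[E]\|E\|_1^{j-1}$. The Neumann series therefore converges in $\mathcal A_\alpha$, which proves the property.

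The matrix $z-h_S-\Sigma(z)$ has positive definite imaginary part if $\mathrm{Im}\,z>0$ or $z>0$. For $z\le0$ it is at most $-h_R<0$. It is thus invertible in the closed upper half-plane. Write
\[
\hat U(z)=\frac{i}{z+i}\left[1-\frac{i+h_S+\Sigma(z)}{z+i}\right]^{-1}.
\]
Since $i/(z+i)$ is the transform of $e^{-t}$, we obtain $U\in\mathcal A_\alpha$. Rule (\ref{leibniz}) gives $L_\alpha U=-\hat U(0)\ell\hat U(0)=T$. By (\ref{U}), $\dot U\in\mathcal A_\alpha$ as well. Consequently $W,\dot W,v,\dot v$ belong to $\mathcal A_{2\alpha}$.

As $U$ is integrable, its spectral measure has the continuous density $p=(\hat U+\hat U^\dagger)/2\pi=\hat U\,\mathrm{diag}(J_1,J_2)\,\hat U^\dagger$. This is positive definite for $\omega>0$ and zero otherwise. By the Schur product theorem, the same holds for the matrix $w_{jl}=p_{jl}*p_{jl}$. Now
\[
\hat W(z)=i\int_0^\infty\frac{w(\omega)}{z-\omega}d\omega
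\]
has positive definite Hermitian part if $\mathrm{Im}\,z>0$ or $z>0$, while $i\hat W(z)$ is positive definite for $z\le0$. So $\hat W$ is invertible in the closed half-plane.

Adding (\ref{f}) to its derivative gives $(\delta+W+\dot W)*f=-v-\dot v$. The kernel has the transform $(1-iz)\hat W(z)$. Hence $f\in\mathcal A_{2\alpha}$.

Let $V(t)$ be the linear map $X\mapsto U(t)XU(t)$. Equation (\ref{constraint}) reads $V*N=a\sigma_x$. Therefore $a\in\mathcal A_{2\alpha}$, and
\[
\fl \hat V(0)\hat N(0)=\hat a(0)\sigma_x,\qquad T\hat N(0)T+\hat V(0)L_{2\alpha}N=(L_{2\alpha}a)\,\sigma_x .
\]
Multiply the second identity by $\hat N(0)$ and take the trace. By cyclicity, the second term becomes $\hat a(0)\,\mathrm{tr}(\sigma_xL_{2\alpha}N)$. This vanishes because $L_{2\alpha}N$ is diagonal. Since $\mathrm{tr}(\hat N(0)\sigma_x)=2$, we find $L_{2\alpha}a=A$.

Finally,
\begin{equation}\label{TV}
\int_0^\infty dt'\left\|\left[t^\alpha U(t-t')\mathbf 1_{t'\le t}-T\right]N(t')\right\|\to0 .
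\end{equation}
For $t'\le t/2$ this is dominated convergence. The rest is bounded by $t^\alpha\|U\|_1\sup_{t'>t/2}\|f(t')\|+\|T\|\int_{t/2}^\infty\|f\|$, which tends to zero. Insert (\ref{TV}) in (\ref{m}) and (\ref{n}), using $\|U\|\le1$ and $U(t)=\int e^{-i\omega t}p\,d\omega$. This gives the last two limits in (\ref{tails}).

\subsection*{Proof of Result 3}

Put $\mu=\lambda^2$. In the rest of the Appendix $\kappa,\Sigma,\Delta,\ell$ are the scalar quantities belonging to $J$. In the basis $|\pm\rangle$ we have $U=\mathrm{diag}(u_+,u_-)$ and $p=\mathrm{diag}(p_+,p_-)$. By symmetry $f_1=f_2=f$, so $N=\mathrm{diag}(\nu_+,-\nu_-)$ with $\nu_\pm=\delta\pm f$. If $iG_\pm$ is the transform of $u_\pm^2$, then (\ref{constraint}) becomes
\begin{equation}\label{harmonic}
\hat\nu_\pm=\frac{2G_\mp}{G_++G_-},\qquad \hat a=\frac{2iG_+G_-}{G_++G_-}.
\end{equation}
The eigenvalues of $T$ are $\mu\ell/(\epsilon_\pm-\mu\Delta)^2$. The additional filter divides each excited amplitude by $\mu\ell/(\epsilon_+\epsilon_-)$, and so turns $T$ into $T_0$ in the limit. It remains to find the limits of $\hat\nu_\pm(0)$, $\int\hat\nu_\pm p_\pm$ and $\int|\hat\nu_\pm|^2p_\pm$.

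Since $\Sigma$ is bounded and $J$ is positive near $\epsilon_\pm$, we have $|\hat u_\pm(\omega)|\le\mathrm{const}/(|\omega-\epsilon_\pm|+\mu)$. Thus the probability density $p_\pm=\mu J|\hat u_\pm|^2$ concentrates at $\epsilon_\pm$. Let $\zeta_\pm=\kappa*u_\pm-\hat\kappa(\epsilon_\pm)u_\pm$. Plancherel's theorem and the uniform continuity of $\hat\kappa$ give $\|u_\pm\|_2=O(1/\lambda)$ and $\|\zeta_\pm\|_2=o(1/\lambda)$. In
\[
\frac{d}{dt}u_\pm^2=-2i[\epsilon_\pm+\mu\Sigma(\epsilon_\pm)]u_\pm^2-2\mu u_\pm\zeta_\pm
\]
the last term therefore tends to zero in $L^1$. Transforming, we get
\begin{equation}\label{uniform}
G_\pm(\omega)^{-1}=d_\pm(\omega)[1+o(1)],\qquad d_\pm=\omega-2\epsilon_\pm-2\mu\Sigma(\epsilon_\pm),
\end{equation}
uniformly on the real line.

In regime (b), $d_+-d_-=O(\mu)$, while $\mathrm{Im}(d_++d_-)$ is at least a positive multiple of $\mu$. By (\ref{harmonic}) and (\ref{uniform}), the $\hat\nu_\pm$ are uniformly bounded and tend to $1$ uniformly away from $2\epsilon$. All three limits equal $1$, which is (\ref{weak}) with $k=0$.

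In regime (a), let $b=\min(K,\epsilon_-)/3$ and $I=[2\epsilon-b,2\epsilon+b]$. Outside $I$,
\[
\hat\nu_\pm(\omega)\to\frac{\omega-2\epsilon_\pm}{\omega-2\epsilon}
\]
uniformly. Hence $\hat\nu_\pm(0)\to\epsilon_\pm/\epsilon$. The complement of $I$ contributes $\epsilon_\pm/\epsilon_\mp$ and $(\epsilon_\pm/\epsilon_\mp)^2$ to the limits of the two integrals.

Inside $I$ there is a resonance, which we handle by a sum rule. Put $w_\pm=p_\pm*p_\pm=-\mathrm{Im}\,G_\pm/\pi$. By (\ref{harmonic}), the energy distribution of $|11\rangle|\mathrm{vac}\rangle$ is
\[
p_a=\frac1\pi\mathrm{Re}\,\hat a=\frac12\left(|\hat\nu_+|^2w_++|\hat\nu_-|^2w_-\right).
\]
It has mass one. It concentrates at $2\epsilon$, because $\hat a(z)\to i/(z-2\epsilon)$ for $\mathrm{Im}\,z>0$.

For $|\omega-\epsilon_\pm|\ge b$ we have $p_\pm/\mu\to J(\omega)/(\omega-\epsilon_\pm)^2$ uniformly. For $\omega\in I$, at most one argument in the convolution $w_\pm$ lies within $b$ of $\epsilon_\pm$. The region where neither does contributes $o(\mu)$. Thus $w_\pm/\mu\to2J(\omega-\epsilon_\pm)/(\omega-2\epsilon_\pm)^2$ uniformly on $I$. Together with (\ref{uniform}), this gives
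\[
\fl \frac{|\hat\nu_\pm|^2p_\pm}{p_a}=\frac{2|G_\pm|^{-2}p_\pm}{|G_+|^{-2}w_++|G_-|^{-2}w_-}
\to\frac{(\omega-2\epsilon_\pm)^2J(\omega)}{(\omega-\epsilon_\pm)^2[J(\omega-\epsilon_+)+J(\omega-\epsilon_-)]}
\]
uniformly on $I$. Integration against $p_a$ yields $\int_I|\hat\nu_\pm|^2p_\pm\to4K^2r/\epsilon_\mp^2$. Since $\int_Ip_\pm\to0$, the Cauchy--Schwarz inequality gives $\int_I\hat\nu_\pm p_\pm\to0$. The eigenvalues of $T_0$ are $\epsilon_\mp/\epsilon_\pm$, and substitution in (\ref{coefficients}) gives (\ref{weak}).

\subsection*{Proof of Result 4}

Set $\tau=\gamma t$, $\vartheta=\mu^{1+\alpha}$ and $\tau_*=\gamma t_*=2\ln(1/\vartheta)$. Fix $0<\eta<1$, and choose $\beta<1$ so close to $1$ that
\begin{equation}\label{beta}
\beta(1+\eta/2)>1,\qquad(2-\beta)(1-\eta)<1,\qquad(1+\alpha)(1-\beta)<1 .
\end{equation}
The notation $F\lesssim E$ means that $|F|$ is bounded by a constant times $E$, with the constant independent of $t$ and of small $\mu$. We use it for measures as well as functions.

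\emph{One excitation.} In the sector $-\pi/4\le\arg\omega<0$, the density $p_\pm$ continues to
\[
\frac{\mu J(\omega)}{[\omega-\epsilon_\pm-\mu\Sigma(\omega)]\,[\omega-\epsilon_\pm-\mu\Sigma(\omega)+2\pi i\mu J(\omega)]},
\]
where $\Sigma(\omega)=\overline{\Sigma(\bar\omega)}$ and $J$ are bounded. The first factor in the denominator has no zero. The second is the continuation of $i/\hat u_\pm$ from above, and can vanish only within $O(\mu)$ of $\epsilon$. By Rouch\'e's theorem it has exactly one zero,
\[
z_\pm=\epsilon_\pm+\mu\Sigma(\epsilon+i0)+O(\mu^2),\qquad \mathrm{Im}\,z_\pm=-\gamma/2+O(\mu^2).
\]
Rotating the Fourier integral to the ray $\arg\omega=-\pi/4$ gives
\begin{equation}
u_\pm=Z_\pm e^{-iz_\pm t}+\theta_\pm(t),\qquad Z_\pm=1+O(\mu),
\end{equation}
where $\theta_\pm$ is the integral along the ray. On the ray both factors are bounded away from zero. They change by $O(\mu)$ between the two signs, and they equal $-\epsilon+O(\mu+|\omega|)$. It follows that
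\begin{equation}\label{theta}
\fl \theta_\pm\lesssim\mu(1+t)^{-\alpha},\qquad\dot\theta_\pm\lesssim\mu(1+t)^{-\alpha-1},\qquad\theta_+-\theta_-\lesssim\mu^2(1+t)^{-\alpha}.
\end{equation}
Also $\theta_\pm=\theta\,[1+o(1)]$ uniformly for $\tau\ge1$, where $\theta=\mu\kappa/\epsilon^2$. In that range $|\theta|$ is bounded above and below by positive multiples of $\vartheta\tau^{-\alpha}$.

\emph{Envelopes.} Define
\begin{eqnarray*}
E_0=\delta+(1+t)^{-\alpha}e^{-\tau}+\gamma(1+\tau)^{-2}e^{-\beta\tau},\\
E_1=\gamma(1+\tau)^{-2}e^{-\beta\tau/2},\qquad E_2=\gamma(1+\tau)^{-2\alpha}.
\end{eqnarray*}
Their masses are bounded, and $E_j*E_l\lesssim E_{\max(j,l)}$. Indeed, each term convolved with itself is bounded by a multiple of itself, by splitting at $t/2$. The three terms proportional to $\gamma$ are increasing in the order written, up to constants. Each of them grows by at most a multiple of $e^{\tau'}$ under $\tau\to\tau-\tau'$, which controls its convolution with $(1+t)^{-\alpha}e^{-\tau}$.

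Put
\[
\fl B=\mu E_0+\mu^\alpha E_1+\mu^{2\alpha+1}E_2,\qquad B'=\mu E_0+\mu^\alpha E_1+\mu^{2\alpha+2}E_2 .
\]
Then
\begin{equation}\label{rules}
E_0*B\lesssim B,\qquad E_0*B'\lesssim B',\qquad B*B\lesssim\mu B\le B'\le B .
\end{equation}
Checking $\tau\le1$ and $\tau\ge1$ separately in (\ref{theta}), we find $\theta_\pm^2\lesssim B$. In the same way, $e^{-iz_\pm t}\theta_\pm$, its derivative, $\theta_+^2-\theta_-^2$ and $\theta_\pm\dot\theta_\pm$ are all $\lesssim B'$.

\emph{Two excitations.} Split $S=u_+^2+u_-^2=S_0+S_1$ and $D=u_+^2-u_-^2=D_0+D_1$, where $S_0$ and $D_0$ contain only the terms $Z_\pm^2e^{-2iz_\pm t}$. We have $S_1,\dot S_1\lesssim B$ and $D_1,\dot D_1\lesssim B'$, and $S_1(0),D_1(0)=O(\mu)$. The rational function $\hat S_0$ has a single zero,
\[
z_0=\frac{2(Z_+^2z_-+Z_-^2z_+)}{Z_+^2+Z_-^2}=z_++z_-+O(\mu^2).
\]
Define $P,X,Y$ by $\hat P=\hat D_0/\hat S_0$, $\hat X=\hat D_1/\hat S_0$ and $\hat Y=\hat S_1/\hat S_0$. Partial fractions show that $P$ is a combination of $\delta$ and $e^{-iz_0t}$ with coefficients $O(\mu)$, and that
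\[
\frac1{\hat S_0(z)}=\frac{z-2z_+}{i(Z_+^2+Z_-^2)}\left(1+\frac{z_0-2z_-}{z-z_0}\right),\qquad z_0-2z_-=O(\mu).
\]
Multiplication of $\hat F$ by $z$ corresponds to $i[\dot F+F(0)\delta]$. Hence $P\lesssim E_0$, $X\lesssim B'$ and $Y\lesssim B$. By (\ref{rules}), the Neumann series gives $(\delta+Y)^{-1}-\delta\lesssim B$. Since $\hat f=-\hat D/\hat S=-(\hat P+\hat X)/(1+\hat Y)$, we obtain
\begin{equation}\label{nubound}
\nu_\pm\lesssim E_0+B .
\end{equation}

Next, $2\hat a=\hat S-\hat D^2/\hat S$ can be rearranged as
\begin{equation}\label{asplit}
2\hat a=(\hat S_0-\hat P\hat D_0)+\hat S_1-\frac{2\hat P\hat D_1+\hat X\hat D_1-\hat P^2\hat S_1}{1+\hat Y}.
\end{equation}
The first bracket equals $4iZ_+^2Z_-^2/[(Z_+^2+Z_-^2)(z-z_0)]$. We claim that $P*S_1\lesssim B'$. The only contribution not covered by (\ref{rules}) is $\mu e^{-iz_0t}*\theta_\pm^2$. Integration by parts turns it into
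\[
\frac{\mu}{iz_0}\left[\theta_\pm^2-\theta_\pm^2(0)e^{-iz_0t}-2e^{-iz_0t}*(\theta_\pm\dot\theta_\pm)\right]\lesssim B',
\]
which proves the claim. The fraction in (\ref{asplit}) is therefore the transform of a measure $\lesssim B'$. For $\tau\ge1$ we conclude that
\begin{equation}\label{afinal}
\fl a(t)=[1+O(\mu)]e^{-iz_0t}+\frac{\theta_+^2+\theta_-^2}2+O\left(\mu^2e^{-\beta\tau}+\vartheta e^{-\beta\tau/2}+\mu\vartheta^2\tau^{-2\alpha}\right).
\end{equation}

\emph{Upper bound.} By (\ref{beta}), $e^{-\beta\tau/2}=o(|\theta|)$ uniformly for $\tau\ge(1+\eta/2)\tau_*$. In that range $u_\pm=\theta[1+o(1)]$ and $a=\theta^2[1+o(1)]$. We also claim that, uniformly for $\tau\ge(1+\eta)\tau_*$,
\begin{equation}\label{TV2}
\int_0^\infty dt'\,|\nu_\pm(t')|\,\left|u_\pm(t-t')\mathbf 1_{t'\le t}-\theta(t)\right|=o(|\theta(t)|).
\end{equation}
Put $\tau'=\gamma t'$. For $\tau'\le\sqrt\tau$ we have $u_\pm(t-t')=\theta(t)[1+o(1)]$, and $\nu_\pm$ has bounded mass. By (\ref{nubound}), its mass on $\tau'>\sqrt\tau$ is $o(1)$. This disposes of the term $\theta(t)$ there, and of $\theta_\pm(t-t')$ for $\tau'\le\tau/2$. For $\tau'>\tau/2$, the contribution of $\theta_\pm$ is at most
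\[
\|\theta_\pm\|_1\sup_{\tau'>\tau/2}|\nu_\pm|\lesssim\mu\left(e^{-\beta\tau/2}+\vartheta e^{-\beta\tau/4}+\vartheta^2\tau^{-2\alpha}\right).
\]
The exponential part of $u_\pm$ contributes at most a multiple of
\[
\gamma^{-1}E_1*(E_0+B)\lesssim e^{-\beta\tau/2}+\mu^{2\alpha+1}\tau^{-2\alpha}.
\]
Both bounds are $o(\vartheta\tau^{-\alpha})$, which proves (\ref{TV2}).

Equations (\ref{m}), (\ref{n}) and (\ref{TV2}) give $m=\theta[\mathcal M+o(1)]$ and $n=|\theta|^2[\mathcal N+o(1)]$. In regime (b) we have shown that $\mathcal M\to\sigma_x$ and $\mathcal N\to1$. After filtering each spin with $|0\rangle\langle0|+\theta(t)^{-1}|1\rangle\langle1|$, the state therefore converges to (\ref{R0}) as $\lambda\to0$, uniformly for $t\ge(1+\eta)t_*$. If $\det(R^0)^\Gamma>0$, it follows that $t_d\le(1+\eta)t_*$ for small $\lambda$.

\emph{Lower bound.} For $1\le\tau\le(1-\eta)\tau_*$ we have $e^{-\tau/2}\ge\vartheta^{1-\eta}$ and $\mu^2t\to0$. Hence $u_-\bar u_+=e^{-\tau+2iKt}[1+o(1)]$. By (\ref{afinal}) and the last two conditions in (\ref{beta}), also $|a|=e^{-\tau}[1+o(1)]$.

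The matrix $n$ is Hermitian and diagonal in the basis $|\pm\rangle$, so $n_{12}$ is real. For the initial state $\rho_q$, equation (\ref{solution}) then gives $2\,\mathrm{Im}\,\rho_{12}(t)=(1-q)\,\mathrm{Im}(u_-\bar u_+)$. By (\ref{CX}),
\[
C(t)\ge e^{-\tau}\left[(1-q)|\sin2Kt|-2\sqrt q+o(1)\right].
\]
For $q<3-2\sqrt2$ and small $\lambda$, this is positive at each maximum of $|\sin2Kt|$ in the range. These maxima have a fixed spacing in $\tau$, whereas $\tau_*\to\infty$. Thus $\liminf t_d/t_*\ge1-\eta$. Since $\eta$ is arbitrary, Result 4 follows.

\end{document}
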